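\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\td}{t.d.}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.} }
\newcommand{\eop}{\ $\diamondsuit$\bigskip}
\begin{document}
\baselineskip=14pt

\begin{center}
{\Large\bf On chain conditions under extension of the base field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\hrule\medskip
\noindent{\large\bf Abstract}\medskip

\noindent We determine the field extensions $K$ of a field $k$ for which $K\otimes_kA$ always inherits from the $k$-algebra $A$ the strong S-property, the stably strong S-property, catenarity, or universal catenarity. The transfer theorem of Bouchiba, Dobbs and Kabbaj is extended in two directions. If the transcendence degree of $K$ is infinite and exceeds those of the residue fields of $A$, then $K\otimes_kA$ is a stably strong S-ring, with no other hypothesis on $K$ or $A$. Moreover, both universal properties ascend whenever the fibres of $A\to K\otimes_kA$ have Noetherian spectrum. Three-dimensional examples prove that the resulting conditions on $K$ are necessary. They also give a negative answer to the problem on algebraic extensions left open by those authors.
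\medskip\hrule\bigskip

\section{Introduction}

Rings are commutative and unital, $k$ is a field, and $K$ is an extension field of $k$. Subfields of $K$ are understood to contain $k$, and we call them finitely generated if they are so as field extensions of $k$. The residue field at a prime ideal $p$ is written $\kappa(p)$, and the sign $\subset$ is reserved for strict inclusion. Transcendence degrees are cardinal numbers. For a $k$-algebra $A$, we let $\td(A:k)$ be the supremum of the $\td(\kappa(p):k)$. Standard facts may be found in [2], [6] and [8].

A ring $R$ is a \emph{strong S-ring} [6] if, for all adjacent primes $P\subset Q$ of $R$, the primes $P[X]\subset Q[X]$ of $R[X]$ are adjacent. It is a \emph{stably strong S-ring} [7] if all the rings $R[X_1,\dots,X_n]$ are strong S-rings. We call $R$ \emph{catenary} if any two finite saturated chains of primes with the same ends have the same length, and \emph{LFD} if all its primes have finite height. A \emph{catenarian} domain is a catenary LFD domain. Following [3], a ring satisfies \emph{MPC} if its minimal primes are pairwise comaximal, and it is \emph{catenarian} if it satisfies MPC and its quotients by minimal primes are catenarian domains. It is \emph{universally catenarian} if all the rings $R[X_1,\dots,X_n]$ are catenarian. A universally catenarian domain is a stably strong S-ring [4, Theorem 2.4].

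The behaviour of these properties under $K\otimes_k-$ was studied by Bouchiba, Dobbs and Kabbaj. Their main result [3, Theorem 4.13] has three hypotheses: $A$ is an LFD $k$-algebra; one of $\td(A:k)$, $\td(K:k)$ is finite; and

\medskip
\noindent $(*)$\quad $K$ has finite separable degree over $k(B)$ for some transcendence basis $B$.
\medskip

\noindent It concludes that $K\otimes_kA$ is a stably strong S-ring if $A$ is, and that $K\otimes_kA$ is universally catenarian if $A$ is and $K\otimes_kA$ satisfies MPC. For Noetherian domains $A$ and $\td(K:k)<\infty$, they dispense with $(*)$ [3, Theorem 4.9]. Tousi and Yassemi [12] later showed that $K\otimes_kA$ is universally catenary when $A$ is, provided that $K$ is finitely generated, or $K\otimes_kA$ is Noetherian, or $A$ is Noetherian and $\td(K:k)<\infty$. These results do not say whether $(*)$ is needed in general. Furthermore, [3, Section 5] leaves open whether the strong S-property and catenarity (given MPC) ascend to $K\otimes_kA$ when $K$ is algebraic over $k$. We settle both matters.

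Section 2 studies fields of definition for the primes of $K\otimes_kA$. It also introduces a condition weaker than $(*)$: we say that $K$ satisfies \emph{FSC} (finite separable closures) if the separable algebraic closure in $K$ of every finitely generated subfield is finitely generated. Section 3 contains the transfer theorem, Theorem 3.1. Its first part states that $K\otimes_kA$ is a stably strong S-ring whenever $\td(K:k)$ is infinite and exceeds every $\td(\kappa(p):k)$. Neither $(*)$ nor any chain condition on $A$ is assumed. Its second part gives the conclusions of [3, Theorem 4.13] as soon as the rings $K\otimes_k\kappa(p)$ have Noetherian spectrum. In particular, $(*)$ may be replaced by FSC and the LFD hypothesis may be dropped. Section 4 proves the converse. Theorem 4.1 lists exactly the extensions $K$ that preserve each of the four properties. For instance, on algebras of finite transcendence degree, $K$ preserves universal catenarity if and only if it satisfies FSC. An algebraic extension preserves the strong S-property, or catenarity, only if it is purely inseparable. Section 5 gives examples.

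Several ideas are borrowed. Descent to finitely generated subfields comes from [3, Proposition 4.14], where $K$ is purely transcendental. That additional indeterminates improve dimension theory is familiar from Nagata rings (cf. [5]). Gluing maximal ideals of different heights is Nagata's device [9, Appendix, Example 2], and pullbacks of valuation domains are a known source of universally catenarian domains [1]. What is added in Section 4 is the gluing of infinitely many maximal ideals along a convergent sequence of Galois automorphisms. The defect of height is then invisible in every finitely generated algebra, but appears after extension of the base field.

\section{Preliminaries}

This section collects the known facts that we use, and then proves four lemmas.

\medskip
\noindent (F1) The classes of strong S-rings, stably strong S-rings and catenary rings are closed under quotients and localizations. Flat extensions satisfy going-down. If $F$ is a finitely generated subfield of $K$, then $F\otimes_kA$ is a localization of a finitely generated $A$-algebra.

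\smallskip
\noindent (F2) Let $E$ be an extension field of $k$. If $K$ or $E$ has finite transcendence degree, then $K\otimes_kE$ has finite dimension [11, Theorem 3.1]. The ring $K\otimes_kE$ always satisfies MPC, and it has a unique minimal prime if $k$ is separably closed in $K$ [13, Theorem 3 and Corollary 4].

\smallskip
\noindent (F3) A ring has Noetherian spectrum if and only if each prime is the radical of a finitely generated ideal. This property passes to quotients, localizations and finitely generated algebras [10, Section 2].

\smallskip
\noindent (F4) Let $O$ be a field or a DVR with residue field $\kappa$, and let $C\supseteq O$ be a domain finitely generated over $O$. If $Q$ is a height-one prime of $C$ over the maximal ideal of $O$, then $\td(\kappa(Q):\kappa)=\td(C:O)+\dim O-1$ [8, Theorems 15.6 and 17.9].

\smallskip
\noindent (F5) If the $a_i$ are nonzero elements of a field $E$, then $w=\sum_{i\ge1}a_it^{i!}$ is transcendental over $E(t)$. This is Liouville's argument: if $g(t,w)=0$ and $w_i$ is the $i$th partial sum, then $g(t,w_i)$ has degree $O(i!)$ and is divisible by $t^{(i+1)!}$. So it vanishes for large $i$, and $g=0$.
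\medskip

In Sections 2 and 3, $A$ is a $k$-algebra and $T:=K\otimes_kA$. For a subfield $F$ of $K$ and $P\in\Spec(T)$, put $T_F:=F\otimes_kA$ and $P_F:=P\cap T_F$. The ring $T=K\otimes_FT_F$ is free over $T_F$. We say that $P$ is \emph{defined over} $F$ if $P=\sqrt{P_FT}$. It is then defined over every larger subfield.

\begin{lem} Let $P\in\Spec(T)$, $p:=P\cap A$ and $\beta:=\td(\kappa(p):k)$.

\noindent a) If $K\otimes_k\kappa(p)$ has Noetherian spectrum, then $P$ is defined over a finitely generated subfield.

\noindent b) There is a subset $S$ of $K$, finite if $\beta$ is finite and of cardinality at most $\beta$ otherwise, such that $P$ is defined over the separable closure of $k(S)$ in $K$.
\end{lem}

\pf For any subfield $F$, the ring $T/P_FT=K\otimes_F(T_F/P_F)$ is flat over the domain $T_F/P_F$. Hence the primes minimal over $P_FT$ contract to $P_F$, and they correspond to the minimal primes of $K\otimes_F\kappa(P_F)$.

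a) By (F3), there are $f_1,\dots,f_r\in P$ which generate the extension of $P$ to $K\otimes_k\kappa(p)$ up to radical. Take a finitely generated $F$ with all $f_i\in T_F$. A prime minimal over $P_FT$ lies over $p$ and contains the $f_i$, so it contains $P$. Thus $P=\sqrt{P_FT}$.

b) Regard $K$ and $\kappa(p)$ as subfields of $\kappa(P)$. Let $Y$ be a transcendence basis of $\kappa(p)$ over $k$, and let $Y_0\subseteq Y$ be a transcendence basis of $K(Y)$ over $K$. Choose an algebraic equation over $K[Y_0]$ for each element of $Y\setminus Y_0$. Let $S\subseteq K$ be the set of coefficients in these equations, and let $F$ be the separable closure of $k(S)$ in $K$. Then $\kappa(P_F)=F\kappa(p)$ is algebraic over $F(Y_0)$. So $K\otimes_F\kappa(P_F)$ is integral over $K\otimes_FF(Y_0)$, and the latter ring embeds in $\kappa(P)$. By incomparability, the kernel of $K\otimes_F\kappa(P_F)\to\kappa(P)$ is a minimal prime. By (F2), it is the only one. Hence $P$ is the only prime minimal over $P_FT$.\eop

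\begin{lem} Let $P\subset Q$ be adjacent primes of $T$, with $P$ defined over $F$, and let $F\subseteq F'\subseteq K$. Then $T_{F'}$ has no chain of primes $P'\subset N'\subset Q_{F'}$ with $P_F\subseteq P'$. In particular, $P_F$ and $Q_F$ are equal or adjacent.
\end{lem}

\pf Going-down would lift such a chain to a chain $P''\subset N''\subset Q$ in $T$. Then $P''\supseteq\sqrt{P_FT}=P$, so $N''$ lies strictly between $P$ and $Q$, a contradiction.\eop

\begin{lem} Let $E$ be an extension field of $k$.

\noindent a) If $K$ satisfies $(*)$, then it satisfies FSC. The converse holds if $\td(K:k)<\infty$.

\noindent b) If one of $K,E$ satisfies FSC, and one of them (possibly the same) has finite transcendence degree, then $K\otimes_kE$ has Noetherian spectrum.

\noindent c) If $K\otimes_kE$ has Noetherian spectrum, then it has finite dimension.
\end{lem}

\pf a) Let $B$ be as in $(*)$. Let $F$ be a finitely generated subfield, with separable closure $F^s$ in $K$. Choose a finite $B_0\subseteq B$ such that $F$ is algebraic over $k(B_0)$. The algebraic extension $M:=F^s(B_0)$ of $k(B_0)$ is linearly disjoint from $k(B)$, so it has finite separable degree. As $M$ is separable over $F(B_0)$, it is finite over $F(B_0)$. Thus $M$ is finitely generated, and so is its subfield $F^s$. For the converse, apply FSC to $k(B)$.

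b) We may assume that $K$ satisfies FSC. If $\td(K:k)<\infty$, then $K$ is purely inseparable over a finitely generated subfield $L$. So $K\otimes_kE$ has the same spectrum as the Noetherian ring $L\otimes_kE$. If $\td(E:k)<\infty$, Lemma 2.1(b) shows that each prime of $K\otimes_kE$ is defined over a finitely generated $F$. Since $F\otimes_kE$ is Noetherian, (F3) applies.

c) Suppose that $K$ and $E$ have infinite transcendence bases $B$ and $B'$. Pick distinct $x_i\in B$ and distinct $y_i\in B'$. The ideals $(y_1-x_1,\dots,y_n-x_n)$ of $k(B)[B']$ are prime and meet $k[B']$ in $(0)$. They give an infinite ascending chain of primes in $k(B)\otimes_kk(B')$, hence one in its integral extension $K\otimes_kE$. This is impossible, so (F2) applies.\eop

\begin{lem} Let $V$ be a DVR with uniformizer $t$, containing a field $F$, and let $F'$ be an extension field of $F$. A prime $P$ of $F'\otimes_FV$ that is minimal over $t$ has height at most one.
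\end{lem}

\pf A chain of length two ending at $P$ would contract to a chain of length two in the Noetherian ring $F_1\otimes_FV$, for some $F_1\subseteq F'$ finitely generated over $F$. By going-down, the contraction of $P$ is minimal over $t$. This contradicts the principal ideal theorem.\eop

\section{Transfer of the chain conditions}

Here is our main positive result.

\begin{thm} Let $A$ be a $k$-algebra and $K$ an extension field of $k$.

\noindent a) Assume that $\td(K:k)$ is infinite and that $\td(\kappa(p):k)<\td(K:k)$ for each $p\in\Spec(A)$. Then $K\otimes_kA$ is a stably strong S-ring.

\noindent b) Assume that $K\otimes_k\kappa(p)$ has Noetherian spectrum for each $p\in\Spec(A)$. If $A$ is a stably strong S-ring, then so is $K\otimes_kA$. If $A$ is universally catenarian and $K\otimes_kA$ satisfies MPC, then $K\otimes_kA$ is universally catenarian.
\end{thm}

Part (b) rests on the following lemma.

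\begin{lem} Let $\mathcal F$ be a directed family of subfields with union $K$, such that each prime of $T$ is defined over some member of $\mathcal F$. If $T_F$ is a strong S-ring (resp., catenary) for all $F\in\mathcal F$, then so is $T$.
\end{lem}

\pf Suppose that $P\subset Q$ are adjacent in $T$ and that $P[X]\subset N\subset Q[X]$ for some prime $N$. Take $F\in\mathcal F$ such that $P$ is defined over $F$, and such that $T_F[X]$ meets both $N\setminus P[X]$ and $Q[X]\setminus N$. Then
\begin{equation}
P_F[X]\subset N\cap T_F[X]\subset Q_F[X].
\end{equation}
So $P_F\ne Q_F$, and these primes are adjacent by Lemma 2.2. Thus $T_F$ is not a strong S-ring.

Next, given two finite saturated chains in $T$ with the same ends, take $F\in\mathcal F$ over which all their members are defined. Distinct members have distinct contractions to $T_F$, and the contracted chains are saturated by Lemma 2.2. If $T_F$ is catenary, the two lengths agree.\eop

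\pf[Proof of Theorem 3.1] All the hypotheses pass from $A$ to $A[X_1,\dots,X_n]$. This is clear in (a). In (b) it follows from (F3) and from the form of the minimal primes of a polynomial ring. So it is enough to show that $T$ is a strong S-ring, or that $T$ is catenarian, as the case may be.

a) Suppose that $P\subset Q$ are adjacent in $T$ and that $P[X]\subset N\subset Q[X]$ for some prime $N$. By Lemma 2.1(b), $P$ is defined over a subfield $F$ with $\td(F:k)<\td(K:k)$. After adjoining finitely many elements to $F$, we may assume that (1) holds as well. There is still an element $z\in K$ transcendental over $F$. Identifying $X$ with $z$, we have $T_{F(z)}=S^{-1}T_F[X]$, where $S:=F[X]\setminus\{0\}$. Since $Q_F[X]$ does not meet $S$, the chain (1) localizes to a chain of primes
\[
S^{-1}P_F[X]\subset S^{-1}(N\cap T_F[X])\subset S^{-1}Q_F[X]\subseteq Q_{F(z)}.
\]
This contradicts Lemma 2.2.

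b) Let $\mathcal F$ consist of the finitely generated subfields. By Lemma 2.1(a), Lemma 3.2 applies to $\mathcal F$. If $A$ is a stably strong S-ring, each $T_F$ is a strong S-ring by (F1), and hence so is $T$.

If $A$ is universally catenarian, each $T_F$ is catenary by (F1), and hence so is $T$. Fix primes $P_0\subseteq P$ of $T$. Any chain between them is finite. Indeed, it has finitely many contractions to the LFD ring $A$, and the fibres $K\otimes_k\kappa(p)$ have finite dimension by Lemma 2.3(c). So each such chain refines to a finite saturated one. All of these have the same length, which bounds $\htt(P/P_0)$. Thus $T/P_0$ is a catenarian domain. Since $T$ satisfies MPC, it is catenarian.\eop

By Lemma 2.3(a), the first case of the next corollary includes [3, Theorem 4.13]. Example 5.1 shows that the inclusion is strict.

\begin{cor} The conclusions of Theorem 3.1(b) hold in each of the following cases:

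1) $K$ satisfies FSC, and either $K$ or every $\kappa(p)$ has finite transcendence degree over $k$;

2) $K$ is arbitrary, and every $\kappa(p)$ is a finitely generated extension of $k$.
\end{cor}

\pf Apply Lemma 2.3(b).\eop

For Noetherian domains, the finiteness assumption on $K$ in [3, Theorem 4.9] may be moved to $A$.

\begin{cor} Let $A$ be a universally catenarian Noetherian domain with $\td(A:k)<\infty$, and let $K$ be any extension field of $k$. If $K\otimes_kA$ satisfies MPC, then it is universally catenarian.
\end{cor}

\pf The hypotheses pass to $A[X_1,\dots,X_n]$, so we need only show that $T$ is catenarian. Let $F$ be a subfield of finite transcendence degree. MPC descends to $T_F$ by faithful flatness [3, Proposition 3.1(a)], so $T_F$ is catenarian by [3, Theorem 4.9]. By Lemmas 2.1(b) and 3.2, $T$ is catenary. Its fibres over $A$ have finite dimension by (F2), and we finish as in the proof of Theorem 3.1(b).\eop

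Theorem 3.1(a) also has a consequence for polynomial rings in infinitely many indeterminates.

\begin{cor} Over an uncountable field $K$, every algebra generated by fewer than $|K|$ elements is a stably strong S-ring.
\end{cor}

\pf Let $k$ be the prime field, so that $\td(K:k)=|K|$. The algebra is a quotient of $K\otimes_kA$, where $A$ is a polynomial ring over $k$ in fewer than $|K|$ indeterminates.\eop

\section{Necessity of the conditions}

We say that $K$ \emph{preserves} a property on a class of $k$-algebras if $K\otimes_kA$ has the property whenever $A$ is in the class and has it. For catenarity and universal catenarity, we test only those $A$ for which $K\otimes_kA$ satisfies MPC.

\begin{thm} Put $\alpha:=\td(K:k)$. Then $K$ preserves a property on a class in the following table if and only if $K$ satisfies the corresponding entry.
\begin{center}\rm\small
\begin{tabular}{l|l|l}
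 & $k$-algebras with $\td(A:k)<\infty$ & all $k$-algebras\\ \hline
stably strong S & FSC, or $\alpha$ infinite & FSC and $\alpha$ finite\\
universally catenarian & FSC & FSC and $\alpha$ finite\\
strong S & purely inseparable, or $\alpha$ infinite & purely inseparable\\
catenarian & purely inseparable & purely inseparable
\end{tabular}
\end{center}
Moreover, if $\alpha$ is infinite, there is a universally catenarian domain $A$ with $\td(A:k)=\alpha$ such that $K\otimes_kA$ satisfies MPC but is neither catenarian nor a strong S-ring.
\end{thm}

The last assertion shows that the strict inequality in Theorem 3.1(a) cannot be relaxed for any $K$. All the counterexamples come from the next theorem.

\begin{thm} Let $F$ be a subfield of $K$ whose separable closure $F^s$ in $K$ differs from $F$. There is a three-dimensional local domain $A\supseteq F$, with quotient field purely transcendental of degree four over $F$, which has the following properties.

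\noindent a) $A$ is a catenarian strong S-domain. If $[F^s:F]=\infty$, then $A$ is universally catenarian.

\noindent b) The domain $K\otimes_FA$ is not catenarian. If $K$ is algebraic over $F$, it is not a strong S-ring either.
\end{thm}

We first build a two-dimensional quotient $A_0$ of $A$. If $[F^s:F]$ is finite, let $K_0:=F^s$ and $I:=\{1\}$. Otherwise, let $K_0\subseteq F^s$ be a subextension of countably infinite degree over $F$, and let $I:=\{1,2,\dots\}$. Put $I_0:=I\cup\{0\}$. ``Almost all'' means all but finitely many. Let $\Omega$ be the Galois closure of $K_0$ over $F$, taken in an algebraic closure of $K$. Choose $\sigma_n\in{\rm Gal}(\Omega/F)$, for $n\in I$, so that
\begin{equation}
\text{no $\sigma_n$ is trivial on $K_0$, and each $c\in\Omega$ is fixed by almost all $\sigma_n$.}
\end{equation}
This is possible when $I$ is infinite: write $\Omega$ as an increasing union of finite extensions $\Omega_n$ of $F$, and take $\sigma_n$ trivial on $\Omega_n$ but not on $K_0$.

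Let $E:=\Omega(x,y)$, with $x,y$ indeterminates. We define a DVR $W_0$ of $E$ with uniformizer $x$, and elements $y_n\in E$ for $n\in I$.

\smallskip
\noindent{\it Case 1: $K$ is algebraic over $F$.} Choose distinct $c_n\in\Omega$, and put
\[W_0:=\Omega[x,y]_{(x)},\qquad y_n:=(y-c_n)/x.\]
The residue field of $W_0$ is $\Omega(y)$.

\smallskip
\noindent{\it Case 2: $K$ is not algebraic over $F$.} By (F5), we can embed $E$ in $\Omega((x))$ by $y\mapsto s:=\sum_{i\ge1}x^{i!}$. Let $s_n$ be the sum of the terms of $s$ of degree at most $n$, and put
\[W_0:=E\cap\Omega[[x]],\qquad y_n:=(y-s_n-x^n)/x^{n+1}.\]
The residue field of $W_0$ is $\Omega$.

\smallskip
In both cases $E=\Omega(x,y_n)$. For $n\in I$, put
\[
W_n:=\Omega[x,y_n]_{(x)},\qquad O_n:=\Omega[y_n]_{(y_n)},\qquad V_n:=O_n+xW_n.
\]
Thus $V_n$ is a rank-two valuation domain of $E$ with residue field $\Omega$. For $n\in I_0$, let $v_n$ be the valuation of $W_n$, with $v_n(x)=1$.

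\begin{lem} a) $v_m(y_n)<0$ for $n\in I$ and $m\in I_0\setminus\{n\}$.

\noindent b) Each unit of $W_0$ is a unit of almost all $V_n$. Consequently, each element of $W_0$ lies in almost all $V_n$, and each $f\in E\setminus\{0\}$ has $v_n(f)=v_0(f)$ for almost all $n$.
\end{lem}

\pf a) In Case 1, $y-c_n$ is a unit of $W_m$. In Case 2, $v_0(y-s_n-x^n)=n$. For $m\in I\setminus\{n\}$, we have $y\equiv s_m+x^m$ modulo $x^{m+1}W_m$, so $v_m(y-s_n-x^n)=\min(m,n)\le n$.

b) It suffices to show that $g/x^e$ is a unit of almost all $V_n$, where $0\ne g\in\Omega[x,y]$ and $e:=v_0(g)$. In Case 1, $h:=g/x^e$ is a polynomial with $h(0,y)\ne0$. It is congruent to $h(0,c_n)$ modulo $xW_n$, and this constant is nonzero for almost all $n$. In Case 2, let $cx^e$ be the lowest term of $g(x,s)$. For $n>e$, we have $g\equiv g(x,s_n)\equiv cx^e$ modulo $x^{e+1}W_n$.\eop

Now set
\[
\Lambda:=\bigcap_{n\in I_0}W_n,\qquad D:=\Omega+xW_0,\qquad R:=D\cap\bigcap_{n\in I}V_n.
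\]
Let $\rho_0:R\to\Omega$ be the residue map of $D$. For $n\in I$, let $\pi_n:R\to O_n$ be reduction modulo $xW_n$, and let $\rho_n:R\to\Omega$ be the residue map of $V_n$. Put $M_n:=\ker\rho_n$ and $P_n:=\ker\pi_n$. We define
\[
A_0:=\{f\in R:\ \rho_n(f)=\sigma_n(\rho_0(f))\text{ for all }n\in I\},\qquad J:=\bigcap_{n\in I_0}M_n.
\]
Then $A_0$ is an $F$-algebra and $x\Lambda\subseteq J\subset A_0$. Finally, put $e_n:=(1+xy_n^2)^{-1}$ for $n\in I$. By Lemma 4.3(a), $e_n\in1+xW_n$ and $e_n\in xW_m$ for all $m\ne n$. In particular, $e_n\in R$.

\begin{lem} a) For each $f\in W_0$, there is a product $h$ of elements $1-e_n$ such that $hf$ lies in every $V_n$. Hence $R_{M_0}=D$.

\noindent b) The nonzero primes of $R$ are the maximal ideals $M_n$ $(n\in I_0)$ and the $P_n$ $(n\in I)$. The ring $R$ is integral over $A_0$.

\noindent c) $A_0$ is local, with maximal ideal $J$ and quotient field $E$, and $\rho_0(A_0)=\Omega$. Its other nonzero primes are the $p_n:=P_n\cap A_0$, and $A_0/p_n\cong O_n$ and $(A_0)_{p_n}=W_n$.

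\noindent d) Each $e_n$ has a power in $J\Lambda$.
\end{lem}

\pf a) There are only finitely many $n$ with $f\notin V_n$, and $1-e_n\in xW_n$. Let $h$ be a high power of the product of these $1-e_n$. Then $h\in R\setminus M_0$, and $hf\in R$ if $f\in D$.

b) By Lemma 4.3(b), for $0\ne f\in E$ the values $v_n(f)$ are bounded. Hence $x^Nf\in x\Lambda$ for large $N$, and so $A_0[1/x]=E$. Every nonzero prime of $R$ therefore contains $x$. It then contains $x\Lambda$, because $(x\Lambda)^2\subseteq xR$.

The map $(\rho_0,(\pi_n)_n):R\to\Omega\times\prod_nO_n$ has kernel $x\Lambda$. Its image consists of the $(c,(f_n)_n)$ with $f_n=c$ for almost all $n$. Indeed, if $f\in R$, then $f-\rho_0(f)$ lies in $xW_0$, hence in almost all $xW_n$. Conversely, $\Omega\subseteq R$; and for $g\in V_n$ and $N$ large, $e_n^Ng$ is congruent to $g$ modulo $xW_n$ and lies in $xW_m$ for all $m\ne n$.

The $e_n$ map to the obvious idempotents. A nonzero prime of $R$ containing all of them is $M_0$. One that omits $e_n$ comes from $O_n$, so it is $P_n$ or $M_n$.

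For $f\in R$, the $\rho_n(f)$ take only finitely many values. If a monic $g\in F[X]$ vanishes at all of them, then $g(f)\in J\subset A_0$. So $R$ is integral over $A_0$.

c) Each $M_n$ contracts to $J$. By (b), $A_0$ is local and its primes are as listed. For $c\in\Omega$, the sum $c+\sum_n(\sigma_n(c)-c)e_n$ is finite by (2). It lies in $A_0$ and is sent to $c$ by $\rho_0$. So $\rho_0(A_0)=\Omega$, and hence $\rho_n(A_0)=\Omega$ for all $n$. Since $\pi_n(J)=y_nO_n$ by the proof of (b), we get $\pi_n(A_0)=O_n$.

Choose $N$ such that $z_n:=e_n^Ny_n$ lies in $xW_m$ for all $m\ne n$. As $\pi_n(z_n)=y_n$, we have $z_n\in J\setminus p_n$. If $g\in W_n$, then $z_n^{N'}g\in J$ for large $N'$. Thus $(A_0)_{p_n}=W_n$.

d) By Lemma 4.3(a), $1/y_n\in\Lambda$. So $e_n^N=z_n/y_n\in J\Lambda$.\eop

Although $M_0$ has height one while $J$ has height two, the next lemma shows that no finitely generated $A_0$-algebra detects this when $I$ is infinite.

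\begin{lem} Assume that $I$ is infinite. Let $C=A_0[u_1,\dots,u_m]$ be a domain containing $A_0$, with quotient field $E'$, and put $r:=\td(E':E)$. If $Q$ is a height-one prime of $C$ lying over $J$, then $\td(\kappa(Q):A_0/J)=r+1$.
\end{lem}

\pf Write $u$ for $(u_1,\dots,u_m)$.

\smallskip
\noindent{\it Step 1: some height-one prime $\mathfrak q$ of $W_0[u]$ lies over $Q$.} The ideal $x\Lambda[u]$ is contained in $JC\subseteq Q$. So some prime $\mathfrak q'$ of $\Lambda[u]$ contains $x$ and is disjoint from $C\setminus Q$. As $\htt(Q)=1$, we have $\mathfrak q'\cap C=Q$. By Lemma 4.4(d), $\mathfrak q'$ contains every $e_n$, hence no $1-e_n$. By Lemma 4.4(a), $W_0[u]\subseteq\Lambda[u]_{\mathfrak q'}$. Let $\mathfrak q$ be a prime of $W_0[u]$ that is minimal over $x$ and lies in the maximal ideal of $\Lambda[u]_{\mathfrak q'}$. It has height one, since $W_0[u]$ is Noetherian. Also $x\in\mathfrak q\cap C\subseteq Q$, so $\mathfrak q\cap C=Q$.

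\smallskip
\noindent{\it Step 2: only two values are possible.} By (F4), $\kappa(\mathfrak q)$ has transcendence degree $r$ over $W_0/xW_0$. Renumber so that the residues of $u_1,\dots,u_r$ form a transcendence basis. They lie in $\kappa(Q)\subseteq\kappa(\mathfrak q)$, and $W_0/xW_0$ has transcendence degree at most one over $A_0/J=\Omega$. Hence $\td(\kappa(Q):A_0/J)$ is $r$ or $r+1$. Suppose from now on that it is $r$.

\smallskip
\noindent{\it Step 3: passage from $W_0$ to some $V_n$.} The elements $u_1,\dots,u_r$ are algebraically independent over $E$, so $E'$ is finite over $\tilde E:=E(u_1,\dots,u_r)$. Let $\tilde W$ and $\tilde V_n$ be the localizations of $W_0[u_1,\dots,u_r]$ and $V_n[u_1,\dots,u_r]$ at the extensions of the maximal ideals of $W_0$ and $V_n$. They are valuation domains of $\tilde E$. Apply Lemma 4.3(b) to the coefficients of a numerator and a denominator. We see that each element (resp., unit) of $\tilde W$ is an element (resp., unit) of almost all $\tilde V_n$.

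Let $U$ be a valuation domain of $E'$ dominating $W_0[u]_{\mathfrak q}$. It dominates the DVR $\tilde W$. So $U=\overline W_{\mathfrak n}$, where the Dedekind domain $\overline W$ is the integral closure of $\tilde W$ in $E'$ and $\mathfrak n$ is a maximal ideal. Since $C/JC$ is Noetherian, we can write $Q=JC+(g_1,\dots,g_l)$. Choose $N$ with all $g_j^N/x\in U$. Then choose $\theta\in\overline W\setminus\mathfrak n$ such that
\begin{equation}
\theta,\qquad \theta u_i\ \ (1\le i\le m),\qquad \theta g_j^N/x\ \ (1\le j\le l)
\end{equation}
all lie in $\overline W$. Their minimal polynomials over $\tilde E$ have coefficients in $\tilde W$. Since $\theta\notin\mathfrak n$, some non-leading coefficient $b$ of the minimal polynomial of $\theta$ is a unit of $\tilde W$.

As $I$ is infinite, we may fix $n\in I$ such that all these coefficients lie in $\tilde V_n$ and $b$ is a unit of $\tilde V_n$. The elements (3) then belong to the integral closure $\overline V$ of $\tilde V_n$ in $E'$. If $\theta$ lay in every maximal ideal of $\overline V$, then $b$ would be a nonunit of $\tilde V_n$ by [2, Lemma 5.14 and Proposition 5.15]. So $\theta\notin\mathfrak n'$ for some maximal ideal $\mathfrak n'$ of $\overline V$. The local domain $U':=\overline V_{\mathfrak n'}$ dominates $\tilde V_n$ and contains all the $u_i$ and $g_j^N/x$.

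\smallskip
\noindent{\it Step 4: the contradiction.} We have $C\subseteq U'$. The contraction $Q'$ to $C$ of the maximal ideal of $U'$ contains $J$ and the $g_j$, so $Q\subseteq Q'$. Since $U'$ dominates $\tilde V_n$, the residues of $u_1,\dots,u_r$ in $C/Q'$ are algebraically independent over $A_0/J$. But $C/Q$ is an affine domain of dimension $r$ over $A_0/J$. Therefore $Q'=Q$.

The ring $U'$ is faithfully flat over the valuation domain $V_n$, so it has a prime lying over $xW_n$. The contraction of this prime to $C$ lies over $p_n$ and is contained in $Q$. It is thus strictly between $(0)$ and $Q$, contrary to $\htt(Q)=1$.\eop

The ring $K\otimes_FA_0$ is not a domain. We remedy this with a pullback, for which we need the following DVR.

\begin{lem} There is a DVR $V\supseteq F$ whose residue field is $F$-isomorphic to $E$ and whose quotient field is purely transcendental of degree four over $F$.
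\end{lem}

\pf Let $a_1,a_2,\dots$ be nonzero elements generating $\Omega$ over $F$, with repetitions allowed, and put $w:=\sum a_it^{i!}\in E[[t]]$. By (F5), $x,y,t,w$ are algebraically independent over $F$. The ring $V:=F(x,y,t,w)\cap E[[t]]$ is a DVR with uniformizer $t$. Its completion $\hat V\subseteq E[[t]]$ has the same residue field, which lies between $F(x,y)$ and $E$.

Suppose that $a_1,\dots,a_{i-1}\in\hat V$. Then $(w-\sum_{j<i}a_jt^{j!})/t^{i!}$ lies in $\hat V$ and has residue $a_i$. By Hensel's lemma, the separable minimal polynomial of $a_i$ over $F$ has a root in $\hat V$ with residue $a_i$. The only such root in $E[[t]]$ is $a_i$. By induction, all the $a_i$ lie in $\hat V$, so the residue field is $E$.\eop

\pf[Proof of Theorem 4.2] Let $\psi:V\to E$ be the residue map, with kernel $\mathfrak m=tV$, and put $A:=\psi^{-1}(A_0)$. Then $A/\mathfrak m=A_0$ and $A_{\mathfrak m}=V$. Also $\mathfrak m\subseteq aA$ for each $a\in A\setminus\mathfrak m$. Writing $p_n$ and $J$ also for their inverse images, we see that the maximal chains of primes of $A$ are
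\[(0)\subset\mathfrak m\subset p_n\subset J\qquad(n\in I).\]
So $A$ is local, three-dimensional and catenarian, with the same quotient field as $V$.

a) For adjacent primes $p\subset q$ of $A$, the ring $(A/p)_q$ is one of the DVRs $V$, $W_n$, $O_n$. Hence $A$ is a strong S-domain.

Now let $I$ be infinite. For a prime $P$ of $A[X_1,\dots,X_m]$ lying over $p$, put
\[\delta(P):=\dim(A/p)+\td(\kappa(P):\kappa(p)).\]
Since $A[X_1,\dots,X_m]$ has finite dimension, it will be catenarian once we show that $\delta(P)=\delta(Q)+1$ for adjacent primes $P\subset Q$. Let $p\subseteq q$ be their contractions to $A$, and put $C:=A[X_1,\dots,X_m]/P$.

If $p$ and $q$ are equal or adjacent, the equality is (F4) applied over $(A/p)_q$. If $p=\mathfrak m$ and $q=J$, it is Lemma 4.5. The remaining possibility is $p=(0)$ and $q\supset\mathfrak m$, and it does not occur. For let $a\in q\setminus\mathfrak m$. The local domain $C_Q$ has dimension one, so $a^N\in tC_Q$ for some $N$. But $t\in a^{N+1}A$, so $a$ would be a unit of $C_Q$.

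b) The ring $K\otimes_FA$ embeds in $K(x,y,t,w)$, so it is a domain. Put $K':=K\Omega$, and define $\varphi:K\otimes_FA\to K'(x,y)$ by $\varphi(c\otimes a)=c\psi(a)$. Let $P$ be its kernel and $G=K[A_0]$ its image.

We have $P\cap A=\mathfrak m$. The ring $K\otimes_FE$ is integral over $K\otimes_FF(x,y)$, which embeds in $K'(x,y)$. So $P$ gives a minimal prime of $K\otimes_FE$, that is, a prime of $K\otimes_FV$ minimal over $t$. By Lemma 2.4, $\htt(P)\le1$.

The ring $G':=K'[R]\cong K'\otimes_\Omega R$ is integral over $G$. For $n\in I_0$, its only prime over $M_n$ is $M_n':=K'\otimes_\Omega M_n$. Put $\overline Q:=M_0'\cap G$. Since $\overline Q\cap A_0=J$, any prime of $G'$ over $\overline Q$ is one of the $M_n'$. Given $n\in I$, use (2) to choose $c\in K_0$ with $\sigma_n(c)\ne c$, and choose $f\in A_0$ with $\rho_0(f)=c$. Then $f-c\in\overline Q$, whereas $\rho_n(f-c)=\sigma_n(c)-c\ne0$. Therefore $M_0'$ is the only prime of $G'$ over $\overline Q$. By going-up, $\htt(\overline Q)\le\htt(M_0')$.

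Recall that $R_{M_0}=D$. In Case 1, $G'$ is integral over $R$ and $\dim D=1$, so $\htt(M_0')\le1$. In Case 2, $D=W_0$, and Lemma 2.4 gives the same bound. As $x\in\overline Q$, we obtain $\htt(\overline Q)=1$. So $P$ and $Q:=\varphi^{-1}(\overline Q)$ are adjacent. But $Q$ lies over the maximal ideal of $A$, so $\htt(Q)\ge3$ by going-down. Thus $K\otimes_FA$ is not catenarian.

Finally, suppose that we are in Case 1. Let $N$ be the kernel of the map $G[X]\to K'(x,y)$ sending $X$ to $y$. Then $N\cap G=(0)$, and $N\ne(0)$ because $y$ is in the quotient field of $G$. The residue map $K'[x,y]_{(x)}\to K'(y)$ sends $G$ into $K'$, with kernel $\overline Q$. Since $y$ is transcendental over $K'$, it follows that $N\subseteq\overline Q[X]$. So $(0)\subset N\subset\overline Q[X]$, and $G$ is not a strong S-ring. By (F1), neither is $K\otimes_FA$.\eop

\pf[Proof of Theorem 4.1] The listed conditions are sufficient by Theorem 3.1(a), Corollary 3.3 and [3, Proposition 4.5]. The last of these states that purely inseparable extensions preserve all four properties.

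For necessity, let $F$ and $A$ be as in Theorem 4.2. The ring $K\otimes_FA$ is a quotient of $K\otimes_kA$. So $K\otimes_kA$ is not catenarian, and it is not a strong S-ring if $K$ is algebraic over $F$.

We claim that $K\otimes_kA$ satisfies MPC. Write it as $H\otimes_FA$, where $H:=K\otimes_kF$. If $\mathfrak p$ is a minimal prime of $H$, then $(H/\mathfrak p)\otimes_FA$ embeds in $\kappa(\mathfrak p)(x,y,t,w)$, so $\mathfrak p\otimes_FA$ is prime. By going-down, these are all the minimal primes of $H\otimes_FA$. They are pairwise comaximal by (F2), as claimed.

It remains to choose $F$. If $F$ is finitely generated, then $\td(A:k)<\infty$. If in addition $\alpha$ is finite, we may adjoin to $F$ a transcendence basis of $K$ over $F$. This makes $K$ algebraic over $F$, and by linear disjointness it does not decrease $[F^s:F]$.

If $K$ fails FSC, there is a finitely generated $F$ with $[F^s:F]=\infty$. Then $A$ is universally catenarian, hence a stably strong S-ring. This settles the first two rows of the first column.

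If $K$ is not purely inseparable, there is a finitely generated $F$ with $F^s\ne F$. Indeed, take $F:=k$ if $K$ is algebraic, and otherwise take $F:=k(a^2+a)$ with $a\in K$ transcendental over $k$. This settles the last two rows of the first column. For finite $\alpha$, the second column follows from the first.

If $\alpha$ is infinite, let $B$ be a transcendence basis of $K$, and put $F:=k(b^2+b:b\in B)$. Then $K$ is algebraic over $F$, and $k(B)$ is separable of infinite degree over $F$. The resulting $A$ has $\td(A:k)=\alpha$. This proves the last assertion and completes the second column.\eop

\section{Examples}

The first example separates FSC from the hypothesis $(*)$ of [3, Theorem 4.13].

\begin{example} There is an extension field of $\mathbb C$ that satisfies FSC but not $(*)$.
\end{example}

Let $K_n:=\mathbb C(x_1,y_1,\dots,x_n,y_n)$, where the $x_i$ are indeterminates and $y_i^2=x_i^3+1$, and let $K:=\bigcup_nK_n$. Each $K_{n+1}$ is the function field of an elliptic curve over $K_n$. So $K_n$ is algebraically closed in $K$, and $K$ satisfies FSC. If $K$ were finite over $\mathbb C(B)$, it would be purely transcendental over a finitely generated subfield $F$. An elliptic curve acquires no new points in a purely transcendental extension. So all the $x_i$ would lie in $F$, which is absurd.\eop

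The second shows that Theorem 3.1(a) creates the stably strong S-property where $A$ does not have it.

\begin{example} The ring $\mathbb C[X_1,X_2,\dots]$ is a stably strong S-ring, although $\mathbb Q[X_1,X_2,\dots]$ is not a strong S-ring.
\end{example}

The first assertion is a case of Corollary 3.5. The second ring maps onto the countable domain $\mathbb Q+Y\mathbb Q(X)[Y]_{(Y)}$, which is not a strong S-ring [3, Example 5.3].\eop

The last two examples answer the problem in [3, Section 5]. By [3, Corollary 4.11 and Proposition 4.12], there are no such examples in dimension less than three.

\begin{example} There is a three-dimensional catenarian strong S-domain $A\supseteq\mathbb R$ such that $\mathbb C\otimes_{\mathbb R}A$ is a domain which is neither catenarian nor a strong S-ring.
\end{example}

Apply Theorem 4.2 with $F=\mathbb R$ and $K=\mathbb C$. Here $A$ has exactly four prime ideals.\eop

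\begin{example} There is a three-dimensional universally catenarian domain $A\supseteq\mathbb Q$ such that $L\otimes_{\mathbb Q}A$ is universally catenarian for each number field $L$, and $\mathbb C\otimes_{\mathbb Q}A$ is a stably strong S-domain, while the domain $\overline{\mathbb Q}\otimes_{\mathbb Q}A$ is neither catenarian nor a strong S-ring.
\end{example}

Apply Theorem 4.2 with $F=\mathbb Q$ and $K=\overline{\mathbb Q}$. All the tensor products are domains, since the quotient field of $A$ is purely transcendental over $\mathbb Q$. The assertions on $L$ and $\mathbb C$ follow from Corollary 3.3 and Theorem 3.1(a).\eop

\noindent{\bf References}

\begin{list}{}{\topsep=1mm \itemsep=1mm \parsep=0mm \labelsep=2mm \labelwidth=10mm \leftmargin=12mm}

\item[{[1]}] D.F. Anderson, D.E. Dobbs, S. Kabbaj, S.B. Mulay, Universally catenarian domains of $D+M$ type, Proc. Amer. Math. Soc. 104 (1988) 378--384.

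\item[{[2]}] M.F. Atiyah, I.G. Macdonald, Introduction to commutative algebra, Addison-Wesley, Reading, Mass., 1969.

\item[{[3]}] S. Bouchiba, D.E. Dobbs, S. Kabbaj, On the prime ideal structure of tensor products of algebras, J. Pure Appl. Algebra 176 (2002) 89--112; arXiv:math/0606689.

\item[{[4]}] A. Bouvier, D.E. Dobbs, M. Fontana, Universally catenarian integral domains, Adv. Math. 72 (1988) 211--238.

\item[{[5]}] P.-J. Cahen, Z. Elkhayyari, S. Kabbaj, Krull and valuative dimension of the Serre conjecture ring $R\langle n\rangle$, Lecture Notes Pure Appl. Math. 185, Dekker, New York, 1997, 173--185.

\item[{[6]}] I. Kaplansky, Commutative rings, rev. ed., University of Chicago Press, Chicago, 1974.

\item[{[7]}] S. Malik, J.L. Mott, Strong S-domains, J. Pure Appl. Algebra 28 (1983) 249--264.

\item[{[8]}] H. Matsumura, Commutative ring theory, Cambridge University Press, Cambridge, 1989.

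\item[{[9]}] M. Nagata, Local rings, Interscience, New York, 1962.

\item[{[10]}] J. Ohm, R.L. Pendleton, Rings with Noetherian spectrum, Duke Math. J. 35 (1968) 631--639.

\item[{[11]}] R.Y. Sharp, The dimension of the tensor product of two field extensions, Bull. London Math. Soc. 9 (1977) 42--48.

\item[{[12]}] M. Tousi, S. Yassemi, Catenary, locally equidimensional, and tensor product of algebras, Comm. Algebra 33 (2005), doi:10.1081/AGB-200053803.

\item[{[13]}] P. V\'amos, On the minimal prime ideals of a tensor product of two fields, Math. Proc. Cambridge Philos. Soc. 84 (1978) 25--35.

\end{list}
\end{document}
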